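\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\Esc}{Esc}

\begin{document}
\title{\bf\large A short proof of the existence of the growth exponent\\ for loop-erased random walk in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $M_n$ for the length of loop-erased random walk on $\Z^3$ from the center to the boundary of a ball of radius $n$. We give a new proof of Shiraishi's theorem that
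\[
\lim_{n\to\infty}\frac{\log E(M_n)}{\log n}
\]
exists, and of his upper and lower tail bounds for $M_n$. The proof uses neither the scaling limit of loop-erased walk nor the intersection exponent. Different scales are compared through the symmetry of the measure of loops that meet two sets.
\end{abstract}

\section{Introduction}
\subsection{Introduction}
Start a simple random walk $S$ at the origin of $\Z^3$ and stop it at the time $T_n$ when it leaves the Euclidean ball $B(n)$ of radius $n$. Erasing its loops in chronological order gives a simple path $\gamma^n=LE(S[0,T_n])$, the loop-erased random walk (LERW) of Lawler \cite{L80}. How many steps does it have? Call this number $M_n$.

In the plane, Kenyon \cite{Ken} found the exponent $5/4$, Masson \cite{Mas} gave a second proof, and Barlow and Masson \cite{BM} obtained exponential tail bounds. In three dimensions, Lawler \cite{L99} proved that
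\begin{equation}\label{lawler}
1<\liminf_{n\to\infty}\frac{\log E(M_n)}{\log n}\le\limsup_{n\to\infty}\frac{\log E(M_n)}{\log n}\le\frac53,
\end{equation}
and Kozma \cite{Koz} constructed the scaling limit. Shiraishi \cite[Theorem 1.4]{Shi} then proved the following theorem, which is the subject of this paper.

\begin{thm}\label{main}
There is $\alpha\in[\frac13,1)$ such that
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\log E(M_n)}{\log n}=2-\alpha .
\end{equation}
Moreover, there is $c>0$, and for each $\eps\in(0,1)$ there are $c_\eps,C_\eps\in(0,\infty)$, such that for all $n\ge1$ and $\kappa\ge1$,
\begin{align}
P\big(M_n\ge\kappa E(M_n)\big)&\le 2e^{-c\kappa},\label{upper}\\
P\big(M_n\le E(M_n)/\kappa\big)&\le C_\eps\exp\big(-c_\eps\kappa^{\frac1{2-\alpha}-\eps}\big).\label{lower}
\end{align}
\end{thm}

The proof in \cite{Shi} has two parts. The first shows that an escape probability is multiplicative up to constants, using a separation lemma, a reverse separation lemma and the independence estimates of \cite{Mas}. The second compares LERW on $\Z^3$ and on $2\Z^3$, and imports the main technical results of Kozma's long paper. The sharper estimates of \cite{LiS,HLS} build on this work. Recently Cai, Li and Shiraishi \cite{CLS}, following Cai \cite{Cai}, gave another proof that the scaling limit exists. It uses a new object, the entangled multipath LERW, and hittability estimates that go back to \cite{Koz,SS}.

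We assume none of these results. The existence of the limit in \eqref{limit} is derived from the textbook facts listed in Section 1.4. The only other input is \eqref{lawler}. As in \cite{Shi}, it locates $\alpha$ in $[\frac13,1)$, and the inequality $\alpha<1$ is then used for the tails.

\subsection{Some words about the proofs}
We work with a weight $W(r)$ of two disjoint arms of size $r$, for which $E(M_n)\asymp n^2W(n)$. The exponent exists once we know that, for each fixed $k$, the ratio $W(kr)/W(r)$ is asymptotically independent of $r$, up to a factor that does not depend on $k$. This takes two steps.

First, let $\gamma_N$ be LERW between two points at distance $2N$. Up to constants, $rW(N)/(NW(r))$ is the probability that $\gamma_N$ meets a central cube of size $r$. We detect this event by the Dirichlet energy needed to match a bump function on $\gamma_N$. That energy is \emph{linear} in the Green's function of the complement of $\gamma_N$. So we only need the probability that $\gamma_N$ meets one independent random walk path.

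Second, this probability converges as $N\to\infty$. If $\omega$ is a random walk path, then
\[
P(\omega\cap A=\emptyset)=E\,\Phi(LE(\omega),A),\qquad \Phi(A,A')=\mathbf 1\{A\cap A'=\emptyset\}\,e^{-\mu(\text{loops meeting $A$ and $A'$})},
\]
where $\mu$ is the loop measure. Since $\Phi$ is symmetric, the loop-erasure can be moved from one of two independent paths to the other. In the limit this remains true when the two paths are taken along \emph{different} subsequences, so the answer cannot depend on the subsequence.

The second step is the one-path case of Cai's Green function test \cite{Cai,CLS}, and the continuum form of the identity above is due to Sapozhnikov and Shiraishi \cite{SS}. The multipath construction is needed in \cite{Cai,CLS} to obtain higher moments. Our point is that the first moment already determines the exponent.

Two further simplifications keep the supporting estimates short. In three dimensions a walk rarely hits a small ball, so separation follows by summing a geometric series. Also, we need hittability only in an averaged form, which can be proved without cut points.

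Several tools are borrowed. Weighting pairs of arms by the loop measure, and cutting a path at its first and last visits to a region, follow \cite{L20,LV}. Lemma \ref{half} is Masson's argument \cite[Proposition 3.5]{Mas} for a cube. The iteration for separation is in the style of Kesten \cite{Kes}. Proposition \ref{fat} adapts the argument of Lyons, Peres and Schramm \cite{LPS}. The reflection in Lemma \ref{out} and the plan of Section 5 come from \cite{BM}.

\subsection{Structure of the paper}
Section 2 introduces $W$ and relates it to the probabilities of hitting a point and a small cube. Section 3 shows that a random walk which comes close to a LERW is likely to hit it. We prove \eqref{limit} in Section 4, and \eqref{upper} and \eqref{lower} in Section 5.

\subsection{Notation}
Except in the definition of $B(n)$, distances are taken in the sup norm $|\cdot|$. Put
\[
Q_r(z)=\{w\in\Z^3:|w-z|<r\},\qquad \Sigma_r(z)=\{w\in\Z^3:|w-z|=r\},\qquad \bQ_r(z)=Q_r(z)\cup\Sigma_r(z).
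\]
We omit $z$ when it is $0$, and round radii to integers without comment. For a path started at the center, $\tau_r$ is its hitting time of $\Sigma_r$. Constants $c,C$ may change from line to line, and $\asymp$ means comparable up to such constants.

A nearest-neighbor path $\omega$ with $\ell$ steps has weight $p(\omega)=6^{-\ell}$. It is a path \emph{in} $U\subset\Z^3$ if all its vertices, except possibly the two endpoints, lie in $U$. Let $G_U(x,y)$ be the total weight of paths from $x$ to $y$ in $U$, and let $P_U^{x,y}$ be the normalized measure. Under $P_U^{x,y}$ we write $\omega$ for the path and $\gamma=LE(\omega)$ for the LERW from $x$ to $y$ in $U$. We omit $U$ when it is $\Z^3$. The law of $\gamma^n$ is a mixture of such laws with $U=B(n)$.

The loop measure $\mu$ gives mass $p(\omega)/\ell$ to each rooted loop with $\ell\ge1$ steps. Set
\[
F_U(A)=\exp\mu\{\text{loops contained in $U$ that meet $A$}\}.
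\]
Then $F_U(A)$ increases with $U$, and $F_U(A\cup A')=F_U(A)F_{U\setminus A}(A')$. For a simple path $\eta$ in $U$,
\begin{equation}\label{formula}
\text{the paths in $U$ with loop-erasure $\eta$ have total weight }\ p(\eta)F_U(\eta);
\end{equation}
see \cite[Chapter 9]{LL}. In particular LERW is reversible. We use two other standard consequences.
\begin{itemize}
\item[(M)] Given an initial segment $\eta$ of $\gamma$ ending at $u$, and a disjoint final segment $\eta'$ starting at $v$, the middle part is LERW from $u$ to $v$ in $U\setminus(\eta\cup\eta')$.
\item[(I)] The paths from $x$ to $y$ in $U$ whose loop-erasure begins with $\eta$, ending at $u\ne y$, have weight $p(\eta)F_U(\eta)G_{U\setminus\eta}(u,y)$. The last factor accounts for the path after its last visit to $u$, whose loop-erasure is the rest of $\gamma$. For an infinite walk in $U$, this factor is replaced by the probability of staying in $U\setminus\eta$ forever after time $0$.
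\end{itemize}

We use freely the Harnack inequality, the asymptotics $G(x,y)\sim 3/(2\pi\|x-y\|_2)$, the local central limit theorem and the invariance principle, together with the resulting convergence and Gaussian displacement bounds for bridges. For finite $A$ let
\[
\es_A(a)=P^a(S[1,\infty)\cap A=\emptyset),\qquad \capa(A)=\sum_{a\in A}\es_A(a).
\]
Recall that $\capa(\bQ_r)\asymp r$, and that a walk at distance $R$ from $\bQ_r$ hits it with probability at most $Cr/R$. If $\eps r\ge1$, the $\eps r$-neighborhood of the edges of $Q_r$ has capacity at most $Cr/\log(1/\eps)$. A walk started in $\bQ_{2r}$ hits $A\subset\bQ_{2r}$ before leaving $Q_{4r}$ with probability at least $c\capa(A)/r$. See \cite[Chapters 2--6]{LL} for this background.

\section{Estimates on two-arm weights}
The goal of this section is Proposition \ref{energy}, which expresses $W(N)/W(r)$ through intersection probabilities. We begin with three lemmas about simple random walk.

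\subsection{Random walk estimates}
\begin{lem}\label{loops}
If $R\ge4s\ge4$, the loops meeting both $\bQ_s$ and $\Sigma_R$ have mass at most $Cs/R$.
\end{lem}
\begin{proof}
For $a,a'\in\bQ_s$, let $H(a,a')$ be the probability that the walk from $a$, after reaching $\Sigma_R$, next enters $\bQ_s$ at $a'$. Rooting loops at such entrances shows that the mass is $\sum_{k\ge1}k^{-1}\sum_aH^k(a,a)$. Harnack's inequality gives $H^k(a,a)\le CH^k(0,a)$. Finally, the row sums of $H$ are at most $\min(1-c,Cs/R)$.
\end{proof}

\begin{lem}\label{free}
Let $Q_r(z)\subset U$ and $x,y\notin Q_r(z)$. Then $rG_U(x,z)G_U(z,y)\le CG_U(x,y)$. Also, for $A\subset\bQ_{(1-\delta)r}(z)$,
\[
P_U^{x,y}(\omega\cap A\ne\emptyset)\le C_\delta\capa(A)/r .
\]
\end{lem}
\begin{proof}
Let $\chi(A)$ be the weight of paths in $U$ from $x$ stopped on first hitting $A$. For $\chi=\chi(\bQ_{r/2}(z))$ we have $G_U(x,z)\le C\chi/r$ and, by Harnack, $G_U(x,y)\ge c\chi G_U(z,y)$. This is the first claim.

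A walk from $w\in A$ leaves $Q_r(z)$ before returning to $A$ with probability at most $C_\delta\es_A(w)$. So the last-exit decomposition and Harnack give $\chi(A)\le C_\delta G_U(x,z)\capa(A)$. Multiply by $\max_AG_U(\cdot,y)\le C_\delta G_U(z,y)$ and use the first claim.
\end{proof}

Let $q_U(a,t)$ be the probability that the walk from $a$ is in $U$ at all times strictly between $0$ and the hitting time of $\Sigma_t(a)$. Call $a$ \emph{$t$-exposed} if $U\supset\{w\in Q_{3t}(a):(w-a)\cdot e>0\}$ for a signed coordinate vector $e$. The face of $\Sigma_t(a)$ in direction $e$ is then called the \emph{top face}.

\begin{lem}\label{half}
If $a$ is $t$-exposed, exits through the top face contribute at least $\frac16q_U(a,t)$ to $q_U(a,t)$.
\end{lem}
\begin{proof}
Let $g(w)$ be the probability that the free walk from $w$ leaves $Q_t(a)$ through the top face, so that $g(a)=\frac16$. We claim that $g(w)\le\frac16$ when $(w-a)\cdot e\le0$. In continuous time the coordinates are independent. We can therefore couple the walks from $a$ and $w$ so that the first is always at least as high, and at least as close to the axis in each of the other two coordinates. This proves the claim.

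Stopping the walk when it first steps outside $U$, we see that the walks not counted by $q_U(a,t)$ exit through the top with total probability at most $\frac16(1-q_U(a,t))$. Subtract this from $\frac16$.
\end{proof}

Suppose that $\bQ_t(a)$ and $\bQ_{t'}(a')$ are disjoint. Cutting a path at its first visit to $\Sigma_t(a)$ and its last visit to $\Sigma_{t'}(a')$ gives
\begin{equation}\label{ends}
\tfrac1{36}\min G_U(w,w')\le\frac{G_U(a,a')}{q_U(a,t)\,q_U(a',t')}\le\max G_U(w,w').
\end{equation}
The maximum is over $\Sigma_t(a)\times\Sigma_{t'}(a')$. The lower bound requires both points to be exposed, and its minimum is over the two top faces. We also use \eqref{ends} with only one end cut off.

If $\theta\subset\bQ_s$ and $a\in\theta\cap\Sigma_s$, then $a$ is exposed in $\theta^c$ at every scale. For $t\ge s/4$, a walk from the top face misses $\bQ_s$ with probability at least $c$. Hence
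\begin{equation}\label{tip}
\es_\theta(a)\le q_{\theta^c}(a,t)\le C\es_\theta(a)\qquad(t\ge s/4),
\end{equation}
and the first inequality holds for all $t\ge1$.

\subsection{Separation lemma}
\begin{dfn}
For $s\ge1$, let $\Theta_s$ be the set of simple paths $\theta$ in $Q_s$ that pass through $0$ and have endpoints $a,a'\in\Sigma_s$. Put $W(0)=1$ and
\[
W(s)=\sum_{\theta\in\Theta_s}p(\theta)F(\theta)\es_\theta(a)\es_\theta(a'),\qquad m(s)=s^2W(s).
\]
Let $W_\eps(s)$ be the part of this sum with $|a-a'|\ge\eps s$.
\end{dfn}

\begin{lem}\label{sep}
$W$ is nonincreasing on $s\ge1$. If $\eps s\le1$, then $W(s)=W_\eps(s)$. If $\eps\le\frac18$ and $\eps s>1$, then
\[
W(s)\le W_\eps(s)+C\eps\,W(\lfloor s/2\rfloor).
\]
\end{lem}
\begin{proof}
Let $1\le s'<s$. A path of $\Theta_s$ consists of some $\theta\in\Theta_{s'}$ and two extensions $\zeta,\zeta'$, running from $a,a'$ to points $b,b'\in\Sigma_s$. Its term in $W(s)$ is at most
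\[
p(\theta)F(\theta)\cdot\big[p(\zeta)F_{\theta^c}(\zeta)\es_{\theta\cup\zeta}(b)\big]\cdot\big[p(\zeta')F_{\theta^c}(\zeta')\es_{\theta\cup\zeta'}(b')\big].
\]
By (I), the first bracket is the probability that the walk from $a$ never returns to $\theta$ and that its loop-erasure begins with $\zeta$. Its sum over $\zeta$ is thus $\es_\theta(a)$. The same holds for $\zeta'$, so $W(s)\le W(s')$. The second claim holds because the endpoints are distinct.

Now take $s'=\lfloor s/2\rfloor$, fix $\zeta$, and sum only over those $\zeta'$ with $|b-b'|<\eps s$. The walk from $a'$ must avoid $\theta$ until it has moved a distance $s/8$, and must afterwards hit $\bQ_{\eps s}(b)$. By \eqref{tip} this has probability at most $C\eps\es_\theta(a')$.
\end{proof}

All our upper bounds on hitting points come from the next lemma.

\begin{lem}\label{multi}
Let $z_0=x,z_1,\dots,z_k,z_{k+1}=y$ be distinct, with $z_1,\dots,z_k\in U$. Put $\ell_i=|z_i-z_{i-1}|$, and take integers $0\le s_i\le\frac18(\ell_i\wedge\ell_{i+1})$. The paths from $x$ to $y$ in $U$ whose loop-erasure visits $z_1,\dots,z_k$ in this order have weight at most
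\[
C^k\max_{\bQ_{2s_1}(z_1)}G_U(x,\cdot)\ \max_{\bQ_{2s_k}(z_k)}G_U(\cdot,y)\ \prod_{i=1}^kW(s_i)\prod_{i=2}^k\ell_i^{-1}.
\]
\end{lem}
\begin{proof}
Follow the loop-erasure from $z_i$ in both directions until it hits $\Sigma_{s_i}(z_i)$, and call this piece $\theta_i$. (It is a single point if $s_i=0$.) The loop-erasure is then a concatenation $\zeta_0\theta_1\zeta_1\cdots\theta_k\zeta_k$. With $\theta_0=\theta_{k+1}=\emptyset$, its factor $F_U$ is at most
\[
\prod_{i=1}^kF(\theta_i)\prod_{i=0}^kF_{U\setminus(\theta_i\cup\theta_{i+1})}(\zeta_i).
\]
By \eqref{formula}, summing over $\zeta_i$ gives at most $G_{U\setminus(\theta_i\cup\theta_{i+1})}$ evaluated at its two endpoints. For $1\le i<k$, \eqref{ends} and \eqref{tip} bound this by $C/\ell_{i+1}$ times the factors $\es$ at the two tips (omitted at a tip with $s_i=0$). For $i=0$ and $i=k$ they give one such factor and the stated maximum. Now sum over the $\theta_i$.
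\end{proof}

Lower bounds will be proved in the following setting.

\begin{dfn}
Let $\eps\le1$ and $\eps r\ge100$. The triple $(U,x,y)$ is an \emph{$\eps$-crossing} of $Q_r(z)$ if $Q_r(z)\subset U$, $x,y\in\Sigma_r(z)\setminus U$, and $x,y$ are at distance at least $\eps r$ from each other and from the edges of the cube. A path \emph{$\eps$-crosses} $Q_r(z)$ if its first and last vertices in $\bQ_r(z)$ satisfy these distance conditions.
\end{dfn}

Suppose that a LERW in a set containing $Q_r(z)$, with endpoints outside $Q_r(z)$, $\eps$-crosses this cube. By (M), given the two outer parts, the part between those two vertices is the LERW of an $\eps$-crossing.

For an $\eps$-crossing of $Q_r$, put
\[
t=\lfloor\eps r/10\rfloor,\qquad H=\bQ_{r-t/2},\qquad q_x=q_U(x,t),\qquad q_y=q_U(y,t).
\]
Both $x$ and $y$ are $t$-exposed towards the inside. So \eqref{ends} and Harnack give, with constants depending on $\eps$,
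\begin{equation}\label{cross}
G_U(x,w)\asymp q_x/r,\qquad G_U(w,y)\asymp q_y/r\quad(w\in H),\qquad G_U(x,y)\asymp q_xq_y/r .
\end{equation}
Replacing $U$ by $U\cap Q_{2r}$ gives an $\eps$-crossing with the same $q_x,q_y$, and can only decrease $F_U$. Hence, for every set $\mathcal A$ of paths,
\begin{equation}\label{local}
P_U^{x,y}(\gamma\in\mathcal A,\ \gamma\subset Q_{2r})\ge c_\eps P_{U\cap Q_{2r}}^{x,y}(\gamma\in\mathcal A).
\end{equation}

\begin{prop}\label{one}
We have $W(2s)\asymp W(s)$. In an $\eps$-crossing of $Q_r$,
\[
c_\eps W(r)/r\le P_U^{x,y}(z\in\gamma)\le C_\eps W(r)/r\qquad(z\in Q_{r/2}).
\]
Moreover, $P_U^{x,y}(0\in\gamma)\le CW(r)/r$ whenever $Q_r\subset U$ and $x,y\notin Q_r$.
\end{prop}
\begin{proof}
Consider an $\eps$-crossing, and let $1\le s\le r/16$. Let $\theta$ be a translate by $z$ of a path counted in $W_{\eps'}(s)$, with endpoints $a,a'$, and put $t'=\lfloor\eps's/10\rfloor$. The cubes $Q_{3t}(x)$, $Q_{3t}(y)$, $Q_{3t'}(a)$, $Q_{3t'}(a')$ are disjoint.

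Join the top face of $Q_{t'}(a)$ to that of $Q_t(x)$ by a Harnack chain of cubes in $Q_r\setminus\bQ_s(z)$. Do the same for $a'$ and $y$. We choose the chains disjoint, each avoiding the two cubes that belong to the other, as follows. A number of cubes depending only on $\eps'$ leads to two opposite sides of $\bQ_s(z)$. Then $O(\log(r/s))$ cubes of geometrically increasing size lead away in opposite directions. A number of cubes depending only on $\eps$ finishes each chain. If $\eps's<100$, we replace the initial stage by two disjoint lattice paths of bounded length.

Let $T$ be the union of the first chain, $Q_{3t'}(a)$ and $U\cap Q_{3t}(x)$. Define $T'$ likewise. By \eqref{ends}, \eqref{tip} and Harnack,
\[
G_{T\setminus\theta}(x,a)\ge c_{\eps,\eps'}\,q_x\es_\theta(a)\,r^{-1}(s/r)^{A},
\]
and similarly for $G_{T'\setminus\theta}(a',y)$. Here $A$ is an \emph{absolute} constant.

Let $\zeta$ be a simple path from $x$ to $a$ in $T\setminus\theta$, and $\zeta'$ one from $a'$ to $y$ in $T'\setminus\theta$. Then $\zeta\theta\zeta'$ is simple and determines $\theta$. Since $T\cap T'=\emptyset$,
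\[
F_U(\zeta\theta\zeta')\ge F_U(\theta)F_{T\setminus\theta}(\zeta)F_{T'\setminus\theta}(\zeta').
\]
Also $F_U(\theta)\ge cF(\theta)$ by Lemma \ref{loops}. Summing over $\zeta,\zeta',\theta$ and using \eqref{cross}, we obtain
\[
W_{\eps'}(s)\le C_{\eps,\eps'}(r/s)^{2A}\,r\,P_U^{x,y}(z\in\gamma).
\]
Iterating Lemma \ref{sep} gives $W(s)\le\sum_j(C\eps')^jW_{\eps'}(\lfloor2^{-j}s\rfloor)$, where the sum is over $2^j\le s$. Fix $\eps'$ so small that $C\eps'2^{2A}\le\frac12$. Then
\[
c_\eps(s/r)^{2A}W(s)\le r\,P_U^{x,y}(z\in\gamma)\le C_\eps W(\lfloor r/16\rfloor),
\]
where the second inequality is Lemma \ref{multi} with \eqref{cross}.

Taking $r=32s$ and $\eps=1$ gives $W(s)\le CW(2s)$; for bounded $s$ this is trivial. Taking $s=\lfloor r/16\rfloor$ then gives the two-sided estimate. The last claim follows from Lemma \ref{multi}, Harnack and Lemma \ref{free}.
\end{proof}

\subsection{Capacity of a crossing}
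\begin{prop}\label{fat}
In an $\eps$-crossing of $Q_r$, with probability at least $c_\eps$ we have $\gamma\subset Q_{2r}$ and $\capa(\gamma\cap Q_r)\ge c_\eps r$.
\end{prop}
\begin{proof}
Constants here depend on $\eps$. By \eqref{local} and $\capa(Q_r)\le Cr$, it suffices to prove $E\capa(\gamma\cap H)\ge cr$. Let $X,Y$ be independent with law $P_U^{x,y}$. By Lemma \ref{free} applied to $Y$, it is enough to show that $Y$ meets $LE(X)\cap H$ with probability at least $c$.

Let $Z$ count the pairs $(i,j)$ with $X_i=Y_j\in Q_{r/2}$. By \eqref{cross},
\[
E(Z^2)\le C\sum_{w,w'\in Q_{r/2}}r^{-2}(1+|w-w'|)^{-2}\le Cr^2 .
\]
Put $T=H\cup(U\cap Q_{3t}(x))$ and $T'=H\cup(U\cap Q_{3t}(y))$, so that $T\cap T'=H$. For a pair counted by $Z$, let $\lambda=LE(X[0,i])$, and let $X^+,Y^+$ be the two paths from times $i$ and $j$ onwards. Call the pair \emph{good} if
\begin{itemize}
\item $X[0,i]$ is a path in $T$, and $X^+,Y^+$ are paths in $T'$;
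\item the first vertex of $\lambda$ lying on $Y^+$ comes no later than the first one lying on $X^+$.
\end{itemize}
Given the two pasts, $X^+$ and $Y^+$ are exchangeable. So the second condition costs at most a factor $2$, and the expected number of good pairs is at least
\[
\frac12\sum_{w\in Q_{r/2}}\frac{G_T(x,w)\,G_U(x,w)\,G_{T'}(w,y)^2}{G_U(x,y)^2}\ge cr .
\]
We used that the lower bounds in \eqref{cross} hold in $T$ and $T'$ for $w\in Q_{r/2}$, again by \eqref{ends}. By Cauchy--Schwarz, a good pair exists with probability at least $c$.

Now $LE(X)$ contains $\lambda$ up to its first vertex on $X^+$. For a good pair it therefore contains a vertex of $\lambda\cap Y^+\subset T\cap T'=H$.
\end{proof}

\subsection{Hitting a small cube}
We first show that a LERW which enters a cube deeply usually crosses it.

\begin{lem}\label{enter}
Let $Q_{4r}(z)\subset U$ and $x,y\notin Q_{4r}(z)$. Write $\gamma^-$ for $\gamma$ up to its first visit to $\bQ_{2r}(z)$, and let $\Lambda=rG_U(x,z)G_U(z,y)/G_U(x,y)$. Then for every $\eta$,
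\begin{equation}\label{dominate}
P_U^{x,y}\big(\gamma^-=\eta,\ \gamma\text{ meets }\bQ_r(z)\big)\le C\Lambda\,P_U^{x,z}(\gamma^-=\eta).
\end{equation}
If $\eps\le\frac14$ and $\eps r\ge100$, the probability that $\gamma$ meets $\bQ_r(z)$ but does not $\eps$-cross $Q_{2r}(z)$ is at most $\delta(\eps)=C/\log(1/\eps)$.
\end{lem}
\begin{proof}
Let $u$ be the tip of $\eta$, and let $\chi$ be the weight of paths in $U\setminus\eta$ from $u$ stopped on first hitting $\bQ_r(z)$. By (I) and Harnack, the event in \eqref{dominate} has weight at most $Cp(\eta)F_U(\eta)\,\chi\,G_U(z,y)$. Since $Q_{2r}(z)\subset U\setminus\eta$, we have $\chi\le CrG_{U\setminus\eta}(u,z)$. Another use of (I) gives \eqref{dominate}.

Suppose that, in addition, the last vertex of $\gamma$ in $\bQ_{2r}(z)$ is within $2\eps r$ of $u$. Then the path must hit $\bQ_{2\eps r}(u)$ after hitting $\bQ_r(z)$, which gains a factor $C\eps$ in the bound above. Summing over $\eta$ gives $C\eps\Lambda$, and $\Lambda\le C$ by Lemma \ref{free}. By the same lemma, $\omega$ comes within $2\eps r$ of the edges of $Q_{2r}(z)$ with probability at most $C/\log(1/\eps)$.
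\end{proof}

Let $\gamma_N$ be the LERW from $-Ne_1$ to $Ne_1$ in $\Z^3$, and let $\omega^{u,v}$ be an independent path with law $P^{u,v}$. Fix a smooth function $\phi$ that equals $1$ on $[-2,2]^3$ and has support in $(-4,4)^3$. With $\mathsf P$ the transition operator of the walk, put $\phi_r=\phi(\cdot/r)$, $f_r=(I-\mathsf P)\phi_r$ and
\begin{equation}\label{J}
J(r,N)=\sum_{u,v\in\Z^3}f_r(u)f_r(v)\,G(u,v)\,P(\omega^{u,v}\cap\gamma_N\ne\emptyset).
\end{equation}

\begin{prop}\label{energy}
There is $r_0$ such that, uniformly in $r_0\le r\le N/4$,
\[
\frac{J(r,N)}{r}\asymp\pi(r):=\frac{r\,W(N)}{N\,W(r)} .
\]
\end{prop}
\begin{proof}
Let $h(r)$ be the probability that $\gamma_N$ meets $\bQ_r$, and $h_\eps(r)$ the probability that it $\eps$-crosses $Q_r$. Since $\gamma_N$ always $1$-crosses $Q_N$, Proposition \ref{one} gives $P(0\in\gamma_N)\asymp W(N)/N$. Applying the same proposition at scale $r$, by means of (M), gives
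\[
h_\eps(r)\le C_\eps\pi(r),\qquad h(r)\ge c\pi(r).
\]
Condition on $\gamma_N$ up to its first visit to $\bQ_{4r}$ and apply Lemma \ref{enter}. This gives
\begin{equation}\label{rec}
h(r)\le h_\eps(2r)+\delta(\eps)h(4r)\qquad(100/\eps\le r\le N/4).
\end{equation}
We have $\pi(r)\asymp\pi(2r)$, and $\pi(r)\asymp1$ for $N/4<r\le N$. So, for a small fixed $\eps$, downward induction in \eqref{rec} yields $h(r)\le C\pi(r)$. Inserting this bound in \eqref{rec} with a smaller fixed $\eps$ yields $h_\eps(2r)\ge c\pi(r)$. By Proposition \ref{fat},
\begin{equation}\label{capbound}
E\capa(\gamma_N\cap Q_{2r})\ge cr\pi(r),\qquad h(4r)\le C\pi(r).
\end{equation}

Let $\mathcal E(g)=\langle g,(I-\mathsf P)g\rangle$ be the Dirichlet form, on the completion of the finitely supported functions. For finite $A$, let $G^A(u,v)$ be the weight of paths from $u$ to $v$ that miss $A$. Then $Gf_r=\phi_r$, and $G^Af_r$ is the $\mathcal E$-orthogonal projection of $\phi_r$ onto the functions vanishing on $A$. Hence
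\[
\langle f_r,(G-G^A)f_r\rangle=\min\{\mathcal E(g):g=\phi_r\text{ on }A\}.
\]
By the Dirichlet principle, the minimum is at least $\capa(A\cap Q_{2r})$. It is at most $\mathcal E(\phi_r)\le Cr$, and it vanishes if $A$ misses $Q_{4r}$. For $A=\gamma_N$, the expectation of the left side is $J(r,N)$. Now use \eqref{capbound}.
\end{proof}

\section{Hittability of LERW}
To take limits in \eqref{J}, we must rule out near misses between a LERW and an independent walk. We first treat a LERW around its starting point, and then transfer the estimate to other points by \eqref{dominate}. Stronger, uniform statements are proved by other means in \cite{Koz,SS}.

\subsection{Growing outwards}
\begin{lem}\label{out}
There are $c,L>0$ with the following property. Let $s\ge200$, $R\ge1$ and $R+2Ls\le n/2$. Condition on $\eta=\gamma^n[0,\tau_R]$. Let $x$ be its tip and $e$ the outward normal at $x$. Then $\gamma^n$ $\frac12$-crosses $Q_s(x+se)$ with probability at least $c$.
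\end{lem}
\begin{proof}
By (I), the rest of $\gamma^n$ is the loop-erasure of a walk $X$ from $x$, conditioned to leave $B(n)$ before returning to $\eta$. Let $g(w)$ be the probability that the walk from $w$ leaves $B(n)$ without visiting $\eta$.

Suppose that $w'\in B(n)$ is the mirror image of $w$ in a lattice plane $\{v\cdot e=R'\}$ with $R'>R$, and that $w'$ is the higher of the two points. Couple the walks from $w$ and $w'$ by reflection until they meet. Before then, the higher walk cannot hit $\eta$, and it leaves $B(n)$ no later than the lower one. So $g(w)\le g(w')$.

Put $w^*=x+Lse$, with $L\ge20$ an integer. Every point of $\bQ_{3s}(x)$ has such a mirror image in $\bQ_{3s}(w^*)$. By Harnack, with $C_0$ independent of $L$,
\[
g\le C_0g(w^*)\ \text{ on }\bQ_{3s}(x),\qquad g\ge g(w^*)/C_0\ \text{ on }\bQ_s(w^*).
\]
A walk from $\bQ_s(w^*)$ hits $\bQ_{3s}(x)$ with probability at most $C/L$. So, for a large fixed $L$, it leaves $B(n)$ while avoiding both $\eta$ and $\bQ_{3s}(x)$ with probability at least $g(w^*)/(2C_0)$.

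Let $q=q_{\eta^c}(x,s/4)$. The event on which $X$ is conditioned has probability at most $C_0qg(w^*)$. Consider the tube of points within $s/2$ of the axis $x+\R e$ and satisfying $(w-x)\cdot e\ge-s$. By Lemma \ref{half}, the walk from $x$ reaches $\bQ_s(w^*)$ inside this tube, avoiding $\eta$, with probability at least $cq$. Thus, with probability at least $c$, $X$ reaches $\bQ_s(w^*)$ inside the tube and never visits $\bQ_{3s}(x)$ afterwards.

On this event, $LE(X)$ runs inside the tube from $x$ to a point above $\bQ_{3s}(x)$, and then stays outside $\bQ_{3s}(x)$. Its last vertex in $\bQ_s(x+se)$ is therefore within $s/2$ of the center of the upper face. The first vertex of $\gamma^n$ in this cube is $x$, the center of the lower face.
\end{proof}

Since $Q_{2s}(x+se)\subset Q_{R+3s}$, Lemma \ref{out} and Proposition \ref{fat} give
\begin{equation}\label{step}
P\big(\capa(\gamma^n[\tau_R,\tau_{R+3s}])\ge cs\ \big|\ \gamma^n[0,\tau_R]\big)\ge c .
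\end{equation}
Let $\gamma^\infty=LE(S[0,\infty))$, and define
\[
\Esc_{r,R}(A)=\max_{w\in\bQ_r}P^w(S\text{ reaches }\Sigma_R\text{ before hitting }A).
\]

\begin{lem}\label{esc}
For each $D>0$ there are $c_D,C_D>0$ such that, for $1\le r<R$,
\[
P\Big(\Esc_{r,R}(\gamma^\infty[\tau_r,\tau_R])>C_D(r/R)^{c_D}\Big)\le C_D(r/R)^D .
\]
In particular, $E\Esc_{r,R}(\gamma^\infty[0,\tau_R])\le C(r/R)^{c_*}$ for some $c_*>0$.
\end{lem}
\begin{proof}
It suffices to treat $\gamma^n$ and let $n\to\infty$. Fix a large integer $k$. Consider the radii $\rho=4^jr$, $j\ge0$, with $600k\le\rho\le R/4$. Their number is $K=\log_4(R/r)+O_k(1)$.

Apply \eqref{step} to $k$ successive shells between $\rho$ and $2\rho$, with $s=\lfloor\rho/3k\rfloor$. Given $\gamma^n[0,\tau_\rho]$, the inequality $\capa(\gamma^n[\tau_\rho,\tau_{2\rho}])\ge c\rho/k$ fails with probability at most $(1-c)^k$. So it fails for half or more of the radii with probability at most $2^K(1-c)^{kK/2}$. For large $k$ this is at most $4^{-DK}$.

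At each radius where the inequality holds, a walk going from $\Sigma_\rho$ to $\Sigma_{4\rho}$ hits the segment with probability at least $c/k$. Outside the exceptional event, $\Esc_{r,R}$ is therefore at most $(1-c/k)^{K/2}$.
\end{proof}

Let $\lambda$ be the LERW from $0$ to $x$ in $\Z^3$, where $|x|\ge4R$. By (I), \eqref{ends} and \eqref{tip}, for $\eta$ with tip $a\in\Sigma_R$,
\begin{equation}\label{compare}
P(\lambda[0,\tau_R]=\eta)\le Cp(\eta)F(\eta)\es_\eta(a)=CP(\gamma^\infty[0,\tau_R]=\eta).
\end{equation}
Suppose that $r\le R/8$ and that $\lambda$ returns to $\bQ_r$ after $\tau_R$. The path from $a$ in (I) must then leave $Q_{R/2}(a)$, hit $\bQ_r$, and reach $\Sigma_R$ again, all while avoiding $\eta$. This multiplies the bound in \eqref{compare} by $C(r/R)\Esc_{r,R}(\eta)$. By Lemma \ref{esc},
\begin{equation}\label{return}
P(\lambda\text{ returns to }\bQ_r\text{ after }\tau_R)\le C(r/R)^{1+c_*}.
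\end{equation}

\subsection{Near misses}
For $x\in\R^3$ write $x_N=\lfloor Nx\rfloor$, coordinatewise.

\begin{prop}\label{near}
Let $x\ne y$ and $u,v\notin\{x,y\}$ be points of $\R^3$, and let $\gamma$ be the LERW from $x_N$ to $y_N$ in $\Z^3$. Let $\xi$ be an independent random walk bridge from $u_N$ to $v_N$ with $t_N$ steps, where $t_N/N^2\to t\in(0,\infty)$. Then
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}P\big(0<\dist(\xi,\gamma)\le\eps N\big)=0 .
\]
\end{prop}
\begin{proof}
Choose $b\in(0,\frac12)$ with $(1-2b)(1+c_*)>1$, and put
\[
r=2\eps N,\qquad R'=\eps^{2b}N,\qquad R=\eps^bN,\qquad b'=\tfrac12b\,c_{2/b},
\]
with $c_{2/b}$ as in Lemma \ref{esc}. Call $\bQ_r(z)$ \emph{bad} if it meets $\gamma$ and $\Esc_{r,R}(\gamma-z)>\eps^{b'}$. Fix $\rho>0$, let $z$ be at distance at least $\rho N$ from $x_N$ and $y_N$, and let $\eps$ be small. We claim that
\begin{equation}\label{bad}
P(\bQ_r(z)\text{ is bad})\le C_\rho\,\eps^{2+c}.
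\end{equation}

We apply \eqref{dominate}, in which $\Lambda\le C_\rho\eps$. Under $P^{x_N,z}$, the reversal $\lambda$ of $\gamma$ is the LERW from $z$ to $x_N$, and $\gamma^-$ is the part of $\lambda$ from its last visit to $\bQ_{2r}(z)$ onwards. This part contains $\lambda[\tau_{R'},\tau_R]$ unless $\lambda$ returns to $\bQ_{2r}(z)$ after $\tau_{R'}$. So \eqref{return}, \eqref{compare} and Lemma \ref{esc} with $D=2/b$ give
\[
P^{x_N,z}\big(\Esc_{r,R}(\gamma^--z)>\eps^{b'}\big)\le C\eps^{(1-2b)(1+c_*)}+C\eps^2 .
\]
Since $\gamma^-\subset\gamma$, this proves \eqref{bad}.

By reversing $\xi$, we may assume that the close approach occurs in its first half. By the local central limit theorem, the law of its first three quarters is at most a constant times that of simple random walk $S$ from $u_N$. So it suffices to bound the probability that $S[0,t_N/2]$ comes within $\eps N$ of $\gamma$ while $S[0,3t_N/4]$ misses $\gamma$.

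Outside an event whose probability tends to $0$ with $\rho$, the walk $S[0,t_N]$ stays in $Q_{N/\rho}$ and at distance at least $2\rho N$ from $x_N$ and $y_N$. Consider the cubes $\bQ_r(z)$, $z\in\lfloor\eps N\rfloor\Z^3$, that meet this region. The expected number of them visited by $S$ is at most $C_\rho\eps^{-2}$. By \eqref{bad} and independence, $S$ visits a bad one with probability at most $C_\rho\eps^c$.

Outside these two events, a close approach forces $S$ to enter, by time $t_N/2$, one of these cubes that meets $\gamma$ and is not bad. Given $\gamma$, the first such entrance is a stopping time. After it, $S$ reaches $\Sigma_R(z)$ before hitting $\gamma$ with probability at most $\eps^{b'}$. It needs more than $t_N/4$ steps to reach $\Sigma_R(z)$ with probability at most $C\eps^{2b}$. Let $\eps\downarrow0$ and then $\rho\downarrow0$.
\end{proof}

\section{Rate of decay for $W(n)$}
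We now prove that the probabilities in \eqref{J} converge, and deduce \eqref{limit}.

\subsection{The limit of the intersection probability exists}
\begin{prop}\label{swap}
Let $x,y,x',y'\in\R^3$ be distinct. Let $\omega_N$ and $\omega_N'$ be independent, with laws $P^{x_N,y_N}$ and $P^{x'_N,y'_N}$. Then $P(LE(\omega_N)\cap\omega_N'=\emptyset)$ converges as $N\to\infty$.
\end{prop}
\begin{proof}
We regard paths, divided by $N$, as compact subsets of $\R^3$ with the Hausdorff metric. Each of $\omega_N,\omega_N'$ is a mixture of bridges. By the local central limit theorem, they converge in law to the corresponding mixtures $\mathcal B,\mathcal B'$ of Brownian bridges. Their loop-erasures are subsets of them, and so are tight.

Let $\mu^*=\int du\int t^{-1}\mathsf p_t(u,u)\,\mathsf P_t^{u,u}\,dt$ be the Brownian loop measure, where $\mathsf p_t$ is the heat kernel and $\mathsf P_t^{u,u}$ is the bridge law. Write $\mu(A,A')$ and $\mu^*(A,A')$ for the masses of the loops meeting both $A$ and $A'$. For compact sets put
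\[
\Phi^*(A,A')=\mathbf 1\{A\cap A'=\emptyset\}\,e^{-\mu^*(A,A')} .
\]

Write $\lambda_N=LE(\omega_N)$. Take a subsequence along which $\lambda_N/N$ converges in law to some $\K$, and realize this convergence almost surely. Let $\xi_N$ be independent bridges as in Proposition \ref{near}, with $\xi_N/N\to\xi$ almost surely. Then
\begin{equation}\label{indicator}
\mathbf 1\{\lambda_N\cap\xi_N=\emptyset\}\to\mathbf 1\{\K\cap\xi=\emptyset\}\quad\text{in probability}.
\end{equation}
Indeed, if the limits are disjoint, then so are the lattice paths for large $N$. If the limits meet, then $\dist(\lambda_N,\xi_N)=o(N)$, and Proposition \ref{near} applies. Integrating over the duration, we find that along the subsequence
\begin{equation}\label{sublimit}
P(\lambda_N\cap\omega_N'=\emptyset)\to P(\K\cap\mathcal B'=\emptyset).
\end{equation}

Next we show that, for every compact $A$,
\begin{equation}\label{recover}
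P(\mathcal B\cap A=\emptyset)=E\,\Phi^*(\K,A).
\end{equation}
Let $A^\eps$ be the closed $\eps$-neighborhood of $A$, and let $A_N=\Z^3\cap NA^\eps$. We exclude the countably many $\eps$ that are atoms of the distance from $A$ to $\K$, to $\mathcal B$, or to a loop under $\mu^*$. Formula \eqref{formula}, applied in $\Z^3\setminus A_N$ and in $\Z^3$, gives
\begin{equation}\label{discrete}
P(\omega_N\cap A_N=\emptyset)=E\big[\mathbf 1\{\lambda_N\cap A_N=\emptyset\}\,e^{-\mu(\lambda_N,A_N)}\big].
\end{equation}
The left side tends to $P(\mathcal B\cap A^\eps=\emptyset)$, and the indicator tends to that of $\{\K\cap A^\eps=\emptyset\}$.

On this last event, $\mu(\lambda_N,A_N)\to\mu^*(\K,A^\eps)$ in probability. To see this, write $\mu$ as a sum over the root $Nu$ and the even duration $N^2t$. When $(u,t)$ is restricted to a compact subset of $\R^3\times(0,\infty)$, the convergence follows from the local central limit theorem, \eqref{indicator} and bounded convergence. The remaining loops contribute uniformly little:
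\begin{itemize}
\item those with large $|u|$ by Lemma \ref{loops}, because they meet $A_N$;
\item those with bounded $u$ and large $t$, because $\int^\infty t^{-5/2}dt<\infty$;
\item those with bounded $u$ and small $t$, because they must cover a distance $\rho N$, for some $\rho>0$ depending only on $\K$ and $A^\eps$, and $\int_0t^{-5/2}e^{-c\rho^2/t}dt<\infty$.
\end{itemize}
The same bounds show that $\mu^*(\K,A^\eps)<\infty$ on this event. Thus \eqref{discrete} gives \eqref{recover} for $A^\eps$. Letting $\eps\downarrow0$, monotone convergence gives it for $A$.

Finally, fix one subsequential limit $\K'$ of $LE(\omega_N')/N$, along \emph{any} subsequence. It satisfies \eqref{recover} with $\mathcal B'$ in place of $\mathcal B$. Taking all the sets independent and using the symmetry of $\Phi^*$,
\[
P(\K\cap\mathcal B'=\emptyset)=E\,\Phi^*(\K',\K)=E\,\Phi^*(\K,\K')=P(\mathcal B\cap\K'=\emptyset).
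\]
The right side does not involve $\K$. So the limit in \eqref{sublimit} is the same for every subsequence.
\end{proof}

\subsection{Proof of \eqref{limit}}
\begin{thm}\label{rate}
There is $\alpha\ge0$ such that, for every $\eps>0$ and all $1\le r\le R$,
\begin{equation}\label{regular}
c_\eps(R/r)^{-\alpha-\eps}\le W(R)/W(r)\le C_\eps(R/r)^{-\alpha+\eps}.
\end{equation}
\end{thm}
\begin{proof}
Fix an integer $k\ge4$ and take $N=kr$ in \eqref{J}. For $u,v\in\R^3$, as $r\to\infty$,
\[
r^2f_r(\lfloor ru\rfloor)\to-\tfrac16\Delta\phi(u)
\]
boundedly, with uniformly bounded support. Also, $rG(\lfloor ru\rfloor,\lfloor rv\rfloor)$ converges for $u\ne v$ and is at most $C/|u-v|$. The probability in \eqref{J} converges for almost every $(u,v)$, by Proposition \ref{swap}. By dominated convergence, $J(r,kr)/r$ has a limit.

Proposition \ref{energy} now provides a number $a_k$ and an absolute constant $C_1$ such that
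\[
a_k/C_1\le W(kr)/W(r)\le C_1a_k\qquad\text{for all }r\ge r_1(k).
\]
Here $a_k>0$ because $W(2r)\asymp W(r)$. Put $\alpha_k=-\log a_k/\log k$ and $\eps_k=\log C_1/\log k$. Iterating, and using $W(2r)\asymp W(r)$ for the leftover scales, we obtain \eqref{regular} with $\alpha_k,\eps_k$ in place of $\alpha,\eps$, and with constants depending on $k$. Comparing two values of $k$ gives $|\alpha_k-\alpha_l|\le\eps_k+\eps_l$. Since $\eps_k\to0$, the numbers $\alpha_k$ converge to some $\alpha$, which satisfies \eqref{regular}. It is nonnegative because $W$ is nonincreasing.
\end{proof}

We turn to $M_n$. Lemma \ref{out}, with $R=1$ and $s=\lfloor n/8L\rfloor$, and Proposition \ref{one} give
\begin{equation}\label{mean}
E(M_n)\ge c\,m(n);
\end{equation}
for bounded $n$ this is trivial.

For an upper bound, take distinct $z_1,\dots,z_k\in B(n)\setminus\{0\}$. Put $z_0=0$, $\ell_i=|z_i-z_{i-1}|$ for $i\le k$, and $\ell_{k+1}=\dist(z_k,B(n)^c)$. Apply Lemma \ref{multi} with $U=B(n)$, $y$ an exit point, and $s_i=\lfloor(\ell_i\wedge\ell_{i+1})/8\rfloor$. The first maximum there is at most $C/\ell_1$. By Harnack the second is at most $CG_U(z_k,y)$, and $\sum_yG_U(z_k,y)=1$. Since $\gamma^n$ has $M_n-1$ vertices other than its endpoints,
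\begin{equation}\label{binom}
E\binom{M_n-1}{k}\le C^k\sum_{z_1,\dots,z_k}\ \prod_{i=1}^k\frac{W(\ell_i\wedge\ell_{i+1})}{\ell_i}.
\end{equation}

Take $k=1$. At most $Cs^2$ points have $\ell_1=s$. At most $Cn^2$ points have $\ell_2=s<\ell_1$, and these satisfy $\ell_1\ge cn$. Hence, by Theorem \ref{rate},
\[
E(M_n)\le1+Cn\sum_{s\le n}W(s)\le n^{\max(2-\alpha,1)+o(1)} .
\]
Together with \eqref{mean} and $M_n\ge n$, this shows that $\log E(M_n)/\log n$ converges to $\max(2-\alpha,1)$. By \eqref{lawler}, the limit is $2-\alpha$ and $\alpha\in[\frac13,1)$. This proves \eqref{limit}. \qed

\section{Tail estimates of the length of LERW}
Both tail bounds now follow from estimates already proved. Fix $a\in(\alpha,1)$. By \eqref{regular} and the monotonicity of $W$,
\begin{equation}\label{a}
W(s)\le CW(n)(n/s)^a\qquad(1\le s\le3n).
\end{equation}

\subsection{Upper tail estimates}
\begin{proof}[Proof of \eqref{upper}]
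Insert \eqref{a} in \eqref{binom}. For $i<k$, bound $n/(\ell_i\wedge\ell_{i+1})$ by $C(n/\ell_i)(n/\ell_{i+1})$. The summand is then at most
\[
(CW(n))^k\ \prod_{i=1}^{k-1}\frac1{\ell_i}\Big(\frac n{\ell_i}\Big)^{2a}\cdot\frac1{\ell_k}\Big(\frac n{\ell_k}\Big)^a\Big(\frac n{\ell_k\wedge\ell_{k+1}}\Big)^a .
\]
Sum over $z_k,z_{k-1},\dots,z_1$ in this order. Each sum contributes at most $Cn^2$, because $1+2a<3$. For the sum over $z_k$ we also use, on dyadic shells around $z_{k-1}$, that the sum of $\dist(z,B(n)^c)^{-a}$ over $z\in B(n)\cap\bQ_s(w)$ is at most $Cs^{3-a}$. Therefore
\[
E\binom{M_n-1}{k}\le(C_2\,m(n))^k\qquad(k\ge0).
\]
With \eqref{mean}, the case $k=1$ shows that $E(M_n)\asymp m(n)$, and in particular $m(n)\ge c$. The binomial theorem gives
\[
E\Big[\Big(1+\frac1{2C_2m(n)}\Big)^{M_n-1}\Big]\le2 .
\]
Since $M_n-1\ge M_n/2$, it follows that $E\exp(cM_n/E(M_n))\le2$. Markov's inequality finishes the proof.
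\end{proof}

\subsection{Lower tail estimates}
\begin{proof}[Proof of \eqref{lower}]
In a $\frac12$-crossing of $Q_s$, let $V$ be the number of vertices of $\gamma$ in $Q_{s/2}$. Proposition \ref{one} gives $E(V)\asymp m(s)$. By Lemma \ref{multi} and \eqref{cross}, two distinct points $z,w\in Q_{s/2}$ both lie on $\gamma$ with probability at most $Cs^{-1}|z-w|^{-1}W(|z-w|)^2$. By \eqref{a},
\[
E(V^2)\le E(V)+Cs^2\sum_{j\le s}jW(j)^2\le C\,m(s)^2 .
\]
By the Paley--Zygmund inequality and \eqref{local}, with probability at least $c$ the crossing stays in $Q_{2s}$ and has more than $c_1m(s)$ steps.

Combine this with Lemma \ref{out}. Given $\gamma^n[0,\tau_R]$, we have $\tau_{R+3s}-\tau_R>c_1m(s)$ with probability at least $c$. Using $R=1,\,1+3s,\,1+6s,\dots$ we obtain
\begin{equation}\label{shells}
P\big(M_n\le c_1m(s)\big)\le Ce^{-cn/s}
\end{equation}
for $s\ge200$. Decrease $c_1$ so that $c_1m(s)<1$ for $s<200$. The event in \eqref{shells} is then empty for those $s$.

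Let $\beta=2-\alpha$. By \eqref{regular}, $E(M_n)\le C_\eps(n/s)^{\beta+\eps}m(s)$ for $1\le s\le n$. We may assume that $\kappa\ge C_\eps/c_1$, since bounded $\kappa$ is handled by the constant in \eqref{lower}. Choose
\[
s=\Big\lceil n\big(C_\eps/(c_1\kappa)\big)^{1/(\beta+\eps)}\Big\rceil,
\]
so that $s\le n$ and $E(M_n)/\kappa\le c_1m(s)$. If $s=1$, the event in \eqref{lower} is empty. Otherwise $n/s\ge c_\eps\kappa^{1/(\beta+\eps)}\ge c_\eps\kappa^{1/\beta-\eps}$, and \eqref{shells} applies.
\end{proof}

\section{Discussion}
This completes the proof of Theorem \ref{main}. The argument never identifies the law of a subsequential limit of LERW. It identifies only the probability that such a limit avoids one Brownian path.

Proposition \ref{swap} is proved by compactness and comes with no rate. For this reason the method, as it stands, does not give the sharper estimate $E(M_n)\asymp n^{2-\alpha}$ of \cite{LiS,HLS}. The paper \cite{Shi} also contains results on the two-sided non-intersecting random walk, which we have not considered.

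\end{document}
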